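\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Kicked Burgers equation on the line]{A short proof of the One Force -- One Solution principle for the kicked inviscid Burgers equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bakhtin's theorems on the inviscid Burgers equation with random kicks on the real line: existence and uniqueness of a stationary solution with any given mean, pullback attraction, and uniqueness and weak hyperbolicity of one-sided minimizers. Long minimizers are trapped between two shorter ones whose expected distance is known exactly. Neither a shape function nor Busemann functions are needed. A mass transport argument then shows that the distance between two one-sided minimizers with the same slope is summable over time, which is stronger than weak hyperbolicity.
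\end{abstract}

\maketitle

\section{Introduction}
The inviscid Burgers equation with kick forcing is
\[
\partial_t u+\partial_x\Bigl(\frac{u^2}{2}\Bigr)=\sum_{k\in\Z}F_k'(x)\,\delta(t-k),\qquad x\in\R,
\]
where the potentials $F_k$ are independent copies of a stationary random function. Its entropy solutions are given by the Lax--Oleinik principle: $u(t,x)$ is the terminal velocity of a path of least action arriving at $(t,x)$. The One Force -- One Solution principle (1F1S) says that for each mean velocity, the past of the forcing determines a single solution defined for all times, and that this solution attracts those started in the remote past. Proving it amounts to showing that minimizing paths converge as their starting time recedes.

On the circle, 1F1S was proved by E, Khanin, Mazel and Sinai \cite{EKMS}. On the line, it was proved by Bakhtin, Cator and Khanin \cite{BCK} for Poissonian forcing and by Bakhtin \cite{Bak} for kicks. Bakhtin and Li extended the result for kicks to positive viscosity and studied the inviscid limit \cite{BL19,BL18}. A PDE approach to invariant measures of the viscous equation is developed in \cite{DGR}. The recent preprint \cite{Li} treats 1F1S in continuous time; we have seen only excerpts of it and do not compare methods.

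The proof in \cite{Bak} follows the percolation scheme of Newman \cite{New} and Howard and Newman \cite{HN}. It constructs a shape function by subadditivity, bounds the random and nonrandom deviations of the action from it, confines minimizers to cones, and extracts one-sided minimizers. It then proves a weak form of hyperbolicity and uses it to define Busemann functions along subsequences. The solution is built from these functions, whose integrability takes a further argument.

The goal of this paper is to reach the same theorems directly. Consider the minimizer on $[-N,0]$ that ends at the origin and has average slope $v$. A martingale estimate and a deterministic shift of the kicks show that it stays within about $N^{3/4}$ of a straight line. Therefore, for $\delta<1/4$ and large $N$, the two minimizers of length $N$ with slopes $v\pm N^{-\delta}$ enclose the corresponding pair of length $2N$. By iteration, they enclose all longer minimizers with slope $v$. By Galilean invariance, their expected distance at time $-1$ is exactly $2N^{-\delta}$. So the minimizers converge, almost surely and in $L^1$. The stationary solution is the limit of the solutions with constant initial data, and its uniqueness follows from the ordering of paths.

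Hyperbolicity plays no part in this argument. We treat it separately and show that the distance between two one-sided minimizers with the same slope is summable. In particular they are asymptotic to each other, which was left open in \cite{Bak}. We do not prove exponential convergence.

Several ingredients are borrowed. The use of Galilean shears comes from \cite{BCK,Bak}, and so does the outline of Lemma~\ref{lem:start}. Lemma~\ref{lem:wander} is the one-dimensional case of an argument of Dembin, Elboim, Hadas and Peled \cite{DEHP}. Squeezing geodesics between neighboring directions is standard in last passage percolation \cite{CP,GRS,BBS}, and doubling the scale goes back to \cite{New}. Section~\ref{sec:sum} adapts the argument of Burton and Keane \cite{BK} and Licea and Newman \cite{LN}, in a mass transport form (compare \cite{DH}), and takes from \cite{Bak} the idea of modifying one kick to create a shock. What we add is the nested family of finite barriers, the resulting direct route to 1F1S, and the summability theorem. The only outside results used are textbook ones, such as Burkholder's inequality and the ergodic theorem.

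Sections~\ref{sec:setting} and~\ref{sec:results} contain the setting, the results and the plan of the proof.

\section{The setting}\label{sec:setting}
Let $(\Omega,\mathcal F,\Pp)$ carry a measurable, measure-preserving action $(\theta^{n,x})$ of $\Z\times\R$ and random functions $F_k:\R\to\R$, $k\in\Z$, with $F_k(y)\circ\theta^{n,x}=F_{k+n}(x+y)$. Write $\theta^n=\theta^{n,0}$. We assume the following.
\begin{itemize}
\item[(A1)] The $F_k$ are i.i.d., and the flow $(\theta^{0,x})$ is ergodic.
\item[(A2)] $F_k$ is differentiable, and $F_k^*(i)=\max_{[i,i+1]}|F_k|$ has finite moments of all orders.
\item[(A3)] For each $L>0$ there are $a<0$ and $b>L$ such that the random variable $\min_{[0,L]}F_0-F_0(a)\vee F_0(b)$ is not essentially bounded above.
\end{itemize}
Assumption (A3) is used only in Section~\ref{sec:sum}. By (A2) and the Borel--Cantelli lemma, almost surely $F_k(x)=o(|x|)$ as $|x|\to\infty$ for all $k$. We restrict $\Omega$ to this invariant event.

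The model of \cite{Bak} is the shot noise
\[
F_k(x)=\sum \xi\,\phi\bigl((x-\eta)/\kappa\bigr).
\]
For each $k$, the sum runs over an independent Poisson process of points $\eta\in\R$ with unit intensity and bounded i.i.d.\ marks $\xi\in\R$, $\kappa>0$. The function $\phi$ is differentiable with bounded support, and the summands are not almost surely zero. Here (A1) is standard, and (A2) holds because $F_k^*(i)$ is bounded by a multiple of a Poisson variable. For (A3), take $a$ and $b$ so far from $[0,L]$ that $F_0(a)$, $F_0|_{[0,L]}$ and $F_0(b)$ depend on disjoint parts of the Poisson process. Each of the three vanishes with positive probability. If the summands can be negative, as is assumed in \cite{Bak}, then $F_0(a)$ and $F_0(b)$ are unbounded below. Otherwise $\min_{[0,L]}F_0$ is unbounded above, since $[0,L]$ can be covered by bumps any number of times.

\medskip
Time intervals $[m,n]$ consist of integers. The action of a path $\gamma:[m,n]\to\R$ is
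\[
A^{m,n}(\gamma)=\sum_{k=m}^{n-1}\Bigl(\frac12(\gamma_{k+1}-\gamma_k)^2+F_k(\gamma_k)\Bigr).
\]
Let $A^{m,n}(y,x)$ be its minimum over paths with $\gamma_m=y$ and $\gamma_n=x$. A path that attains this minimum is a \emph{minimizer}. A path on $(-\infty,n]$ is a \emph{one-sided minimizer} if all its finite restrictions are minimizers. It has \emph{slope} $v$ if $\gamma_k/k\to v$ as $k\to-\infty$.

Pointwise limits of minimizers are minimizers, by continuity of the action. At interior times a minimizer satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\gamma_{k+1}-2\gamma_k+\gamma_{k-1}=F_k'(\gamma_k),
\end{equation}
so it is determined by its positions at two consecutive times.

Let $\HH$ be the space of locally Lipschitz functions $W$ such that $W(x)\ge -C(1+|x|)$ for some $C$. Let $\HH(v,v)$ consist of those $W\in\HH$ with $W(x)/x\to v$ as $x\to\pm\infty$. The corresponding spaces of derivatives are $\HH'$ and $\HH'(v,v)$. For $m<n$, potentials and velocities evolve by
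\[
\Phi^{m,n}W(x)=\min_{\gamma:\,\gamma_n=x}\bigl\{W(\gamma_m)+A^{m,n}(\gamma)\bigr\},\qquad \Psi^{m,n}W'=(\Phi^{m,n}W)'.
\]
A path attaining this minimum is called \emph{optimal} for $\Phi^{m,n}W(x)$.

We need two classical deterministic facts. Their proofs are included in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:basic}
For $W\in\HH$, optimal paths exist, $\Phi^{m,n}W\in\HH$, and $\Phi^{l,n}W=\Phi^{m,n}\Phi^{l,m}W$ for $l<m<n$. The function $x^2/2-\Phi^{m,n}W(x)$ is convex. For every optimal path $\gamma$, the number $\gamma_{n-1}$ is a subgradient at $x$, and the largest such number is the right derivative. The last two sentences also hold with $A^{m,n}(y,x)$, for fixed $y$, in place of $\Phi^{m,n}W(x)$.
\end{lemma}

We always use the right-continuous version of $\Psi^{m,n}W'$. Thus $\Psi^{m,n}W'(x)=x-\gamma_{n-1}$ for an optimal path $\gamma$, and $x-\Psi^{m,n}W'(x)$ is nondecreasing.

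\begin{lemma}\label{lem:order}
Let $\gamma,\gamma'$ be minimizers on $[m,n]$. Suppose that either
\begin{itemize}
\item[(a)] $\gamma_m\le\gamma'_m$ and $\gamma_n\le\gamma'_n$, with at least one strict inequality, or
\item[(b)] $\gamma_n<\gamma'_n$, and both paths are optimal for the same initial potential $W$.
\end{itemize}
Then $\gamma\le\gamma'$ on $[m,n]$, and $\gamma_k<\gamma'_k$ for $m<k<n$.
\end{lemma}

\section{Main results}\label{sec:results}
For a given $\omega$, a \emph{global solution} is a sequence $w(n,\cdot)\in\HH'$, $n\in\Z$, with $\Psi^{m,n}w(m,\cdot)=w(n,\cdot)$ for all $m<n$. A map $\omega\mapsto w_\omega\in\HH'$ is \emph{skew-invariant} if $w(n,\cdot)=w_{\theta^n\omega}$ is a global solution for all $\omega$ in a $\theta^1$-invariant set of probability one. The same terms apply to potentials modulo additive constants.

The next three theorems contain Theorems 3.1--3.3 of \cite{Bak}. The last assertion of Theorem~\ref{thm:1} and the bound \eqref{eq:sum} go beyond them.

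\begin{theorem}\label{thm:1}
For each $v\in\R$ there is a skew-invariant map $u_v$ with $u_{v,\omega}\in\HH'(v,v)$ almost surely. It is unique up to null sets, and its potential is the unique skew-invariant potential in $\HH(v,v)$ modulo constants. It is a measurable function of $(F_k)_{k<0}$, and the process $(u_v(x))_{x\in\R}$ is stationary and ergodic. Moreover, almost surely, every global solution with $w(0,\cdot)\in\HH'(v,v)$ satisfies $w(0,\cdot)=u_v$.
\end{theorem}

Write $u_v(n,\cdot)=u_{v,\theta^n\omega}$. The basin of attraction of this solution is described by the following conditions on $v$ and $W\in\HH$:
\begin{align}
&v=0,\qquad \liminf_{x\to\pm\infty}\frac{W(x)}{|x|}\ge0;\label{eq:c0}\\
&v>0,\qquad \lim_{x\to-\infty}\frac{W(x)}{x}=v,\qquad \liminf_{x\to+\infty}\frac{W(x)}{x}>-v;\label{eq:c+}\\
&v<0,\qquad \lim_{x\to+\infty}\frac{W(x)}{x}=v,\qquad \limsup_{x\to-\infty}\frac{W(x)}{x}<-v.\label{eq:c-}
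\end{align}

\begin{theorem}\label{thm:2}
For each $v\in\R$, the following holds with probability one. For every $W\in\HH$ satisfying one of \eqref{eq:c0}--\eqref{eq:c-}, every $n\in\Z$, and every continuity point $x$ of $u_v(n,\cdot)$,
\[
\lim_{m\to-\infty}\Psi^{m,n}W'(x)=u_v(n,x).
\]
\end{theorem}

\begin{theorem}\label{thm:3}
For each $v\in\R$, the following holds with probability one. Every point of $\Z\times\R$ is the endpoint of a one-sided minimizer with slope $v$, which is unique for all but countably many points. Any two one-sided minimizers $\gamma,\gamma'$ with slope $v$, both defined up to time $n$, satisfy
\begin{equation}\label{eq:sum}
\sum_{k\le n}|\gamma_k-\gamma'_k|<\infty.
\end{equation}
In particular, $\liminf_{k\to-\infty}|k|\,|\gamma_k-\gamma'_k|=0$.
\end{theorem}

Section~\ref{sec:fluct} contains the two moment estimates on which the proof rests. In Section~\ref{sec:min} we construct one-sided minimizers and prove the first part of Theorem~\ref{thm:3}. Theorems~\ref{thm:2} and~\ref{thm:1} are proved in Sections~\ref{sec:basin} and~\ref{sec:stat}, and \eqref{eq:sum} in Section~\ref{sec:sum}.

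\section{Fluctuations of the optimal action and of minimizers}\label{sec:fluct}
For a deterministic real sequence $a$, put $F^a_k(x)=F_k(x+a_k)$. The kicks are independent and stationary, so $F^a$ has the same law as $F$. Displaying the environment as a second argument and writing $\nabla\gamma_k=\gamma_{k+1}-\gamma_k$, we have
\begin{equation}\label{eq:shift}
A^{m,n}(\gamma-a;F^a)=A^{m,n}(\gamma;F)-\sum_{k=m}^{n-1}\nabla\gamma_k\nabla a_k+\frac12\sum_{k=m}^{n-1}(\nabla a_k)^2.
\end{equation}

Let $A_N=A^{-N,0}(0,0)$. Let $\gamma^{N,v}$ be the minimizer from $(-N,-vN)$ to $(0,0)$ with the largest position at time $-1$. By Lemma~\ref{lem:basic} and \eqref{eq:EL}, it is a measurable function of $F_{-N},\dots,F_{-1}$.

For the shear $a_k=vk$, the last two terms of \eqref{eq:shift} depend only on the endpoints of $\gamma$. Hence
\begin{equation}\label{eq:shear}
\gamma^{N,v}_k(F)=vk+\gamma^{N,0}_k(F^a),\qquad A^{-N,0}(y,0)\stackrel{d}{=}A_N+\frac{y^2}{2N}.
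\end{equation}

Below, $\|\cdot\|_p$ is the norm in $L^p(\Pp)$, and constants $C$ do not depend on $N$.

\begin{lemma}\label{lem:conc}
For all $p\ge2$ and $\eps>0$, $\|A_N-\E A_N\|_p\le CN^{1/2+\eps}$.
\end{lemma}

\begin{proof}
We may assume $\eps<1$. Put
\[
K=\max_{-N\le k<0}\ \sup_{x\in\R}\frac{|F_k(x)|}{(1+|x|)^\eps}.
\]
For $q>1/\eps$,
\[
\E K^q\le N\sum_{i\in\Z}(1\vee|i|)^{-\eps q}\,\E F_0^*(0)^q\le CN.
\]
So $\|K\|_q\le CN^\eps$ for these $q$, and hence for all $q\ge1$.

Let $\gamma=\gamma^{N,0}$ and $R=\max_k|\gamma_k|$. The kinetic part of the action of $\gamma$ is at least $R^2/(2N)$. Comparison with the zero path gives $R^2/(2N)\le 2NK(1+R)$, so $R\le1+4N^2K$. In particular, $R$ and $|A_N|\le NK(1+R)$ have moments of all orders.

Let $\tilde F$ be an independent copy of $F$, and define $\tilde K$ from it in the same way. Let $A_N^{(j)}$ be the value of $A_N$ when $F_{-j}$ is replaced by $\tilde F_{-j}$. Using $\gamma$ as a competitor,
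\[
A_N^{(j)}-A_N\le \tilde F_{-j}(\gamma_{-j})-F_{-j}(\gamma_{-j})\le (K+\tilde K)(2+4N^2K)^\eps .
\]
The pair $(A_N,A_N^{(j)})$ is exchangeable, so H\"older's inequality gives
\[
\|A_N-A_N^{(j)}\|_p\le2\|(A_N^{(j)}-A_N)_+\|_p\le CN^{4\eps}.
\]
Now $A_N-\E A_N$ is the sum of the martingale differences
\[
d_j=\E\bigl(A_N-A_N^{(j)}\mid F_{-1},\dots,F_{-j}\bigr),\qquad 1\le j\le N.
\]
Burkholder's inequality \cite{Bur} and Minkowski's inequality give, for any martingale differences and $p\ge2$, the bound $\|\sum d_j\|_p^2\le C_p\sum\|d_j\|_p^2$. Thus $\|A_N-\E A_N\|_p\le CN^{1/2+4\eps}$, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:wander}
For all $p\ge2$, $\eps>0$, $v\in\R$ and $k\in[-N,0]$,
\[
\E\gamma^{N,v}_k=vk,\qquad \|\gamma^{N,v}_k-vk\|_p\le CN^{3/4+\eps},
\]
where $C$ does not depend on $v$ or $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:shear} we may assume $v=0$. Write $\gamma=\gamma^{N,0}$, and fix $-N<k<0$ and $h\in\R$. Let $a$ vanish at $-N$ and $0$, with slope $h|k|/N$ on $[-N,k]$ and slope $-h(N-|k|)/N$ on $[k,0]$. Then
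\[
\sum_j\nabla\gamma_j\nabla a_j=h\gamma_k,\qquad \frac12\sum_j(\nabla a_j)^2=\frac{h^2|k|(N-|k|)}{2N}\le\frac{h^2N}{8}.
\]
The path $\gamma-a$ is a competitor for $A_N(F^a)$, so \eqref{eq:shift} gives
\[
h\gamma_k\le A_N(F)-A_N(F^a)+h^2N/8 .
\]
The two actions have the same law. Hence $h\,\E\gamma_k\le h^2N/8$ for all real $h$, which forces $\E\gamma_k=0$. Using the inequality with both signs of $h$, we also get
\[
|h|\,\|\gamma_k\|_p\le4\|A_N-\E A_N\|_p+h^2N/8.
\]
Take $|h|=N^{-1/4}$ and apply Lemma~\ref{lem:conc}.
\end{proof}

\section{Existence and uniqueness of one-sided minimizers}\label{sec:min}
\subsection{Existence} The following lemma is the central step.

\begin{lemma}\label{lem:limit}
For each $v\in\R$ and $k\le0$, the limit $\Gamma^v_k=\lim_{N\to\infty}\gamma^{N,v}_k$ exists almost surely and in $L^1$. Almost surely $\Gamma^v$ is a one-sided minimizer with slope $v$, and $\E\Gamma^v_k=vk$.
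\end{lemma}

\begin{proof}
By \eqref{eq:shear} we may assume $v=0$. Fix $\delta\in(0,1/4)$ and put $c=(1-2^{-\delta})/3$. The left and right \emph{barriers} of length $N$ are
\[
\lambda^N=\gamma^{N,N^{-\delta}},\qquad \rho^N=\gamma^{N,-N^{-\delta}}.
\]
They start at $-N^{1-\delta}$ and $N^{1-\delta}$, respectively. By Lemmas~\ref{lem:order} and~\ref{lem:wander},
\begin{equation}\label{eq:gap}
\lambda^N\le\rho^N,\qquad \E(\rho^N_k-\lambda^N_k)=2|k|N^{-\delta}.
\end{equation}

Call $N$ \emph{good} if $\max_k|\gamma^{N,s}_k-sk|\le cN^{1-\delta}$ for each of the three slopes $s=0,\pm N^{-\delta}$. Let $N_0$ be the least positive integer such that all $N\ge N_0$ are good. Since $1-\delta>3/4$, Lemma~\ref{lem:wander}, Markov's inequality and a union bound show that $\Pp\{N_0>N\}$ decays faster than any power of $N$.

Let $N\ge N_0$ and $N\le M\le 2N$. At time $-N$, each of the paths $\gamma^{M,0}$, $\lambda^{2N}$, $\rho^{2N}$ is at distance at most
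\[
(2^{-\delta}+2c)N^{1-\delta}<N^{1-\delta}
\]
from zero. So at that time it lies strictly between $\lambda^N$ and $\rho^N$. By Lemma~\ref{lem:order}(a), it lies between them on all of $[-N,0]$. Applying this at the scales $N,2N,4N,\dots$, we obtain
\begin{equation}\label{eq:trap}
\lambda^N\le\gamma^{M,0}\le\rho^N\quad\text{on $[-N,0]$, whenever } M\ge N\ge N_0 .
\end{equation}

By \eqref{eq:gap} and Fatou's lemma, $\liminf_N(\rho^N_k-\lambda^N_k)=0$ almost surely. Therefore $\gamma^{M,0}_k$ converges. The limit $\Gamma^0$ is a one-sided minimizer and satisfies the bounds \eqref{eq:trap}. In particular $|\Gamma^0_{-N}|\le N^{1-\delta}$ for $N\ge N_0$, so its slope is $0$.

Taking $N=N_0\vee|k|$ in \eqref{eq:trap} gives $|\Gamma^0_k|\le2(N_0\vee|k|)$, so $\Gamma^0_k\in L^2$. For $N\ge|k|$, we use \eqref{eq:gap} and \eqref{eq:trap} on $\{N_0\le N\}$ and the Cauchy--Schwarz inequality on the complement:
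\[
\E|\gamma^{N,0}_k-\Gamma^0_k|\le2|k|N^{-\delta}+\bigl(\|\gamma^{N,0}_k\|_2+\|\Gamma^0_k\|_2\bigr)\Pp\{N_0>N\}^{1/2}.
\]
The right side tends to zero, and so $\E\Gamma^0_k=0$.
\end{proof}

\subsection{Uniqueness}
Fix $v$. By translation, Lemma~\ref{lem:limit} provides one-sided minimizers $\Gamma^s(n,q)$ with slope $s$ and endpoint $(n,q)$, simultaneously for all $s\in v+\Q$, $n\in\Z$ and $q\in\Q$. By Lemma~\ref{lem:order}(a), $\Gamma^s_k(n,q)$ is nonincreasing in $s$. Its mean $q+s(k-n)$ is continuous in $s$. Hence, almost surely, for all $q\in\Q$ and $k\le n$,
\begin{equation}\label{eq:cont}
\Gamma^s_k(n,q)\to\Gamma^v_k(n,q)\quad\text{as } s\to v,\ s\in v+\Q .
\end{equation}
The rest of this section is deterministic on this event.

\begin{lemma}\label{lem:squeeze}
For each $m<n$, let $\beta^m$ be a minimizer on $[m,n]$ ending at $x$. Suppose that $\beta^m_m/m\to v$ as $m\to-\infty$. Then for all rational $q\le x\le q'$ and all $k\le n$,
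\[
\Gamma^v_k(n,q)\le\liminf_{m\to-\infty}\beta^m_k\le\limsup_{m\to-\infty}\beta^m_k\le\Gamma^v_k(n,q').
\]
\end{lemma}

\begin{proof}
Take $s>v>s'$ in $v+\Q$. For large $|m|$ we have $\Gamma^s_m(n,q)<\beta^m_m<\Gamma^{s'}_m(n,q')$. By Lemma~\ref{lem:order}(a), the three paths are ordered on $[m,n]$. Let $m\to-\infty$ and then use \eqref{eq:cont}.
\end{proof}

The lemma applies to the restrictions of any one-sided minimizer with slope $v$. So $\Gamma^v(n,q)$ is the only such minimizer ending at $(n,q)$, and it is nondecreasing in $q$. For real $x$, define
\[
\Gamma^-(n,x)=\lim_{q\uparrow x}\Gamma^v(n,q),\qquad \Gamma^+(n,x)=\lim_{q\downarrow x}\Gamma^v(n,q).
\]
These are one-sided minimizers ending at $(n,x)$. They have slope $v$, because they lie between two paths with slope $v$. By Lemma~\ref{lem:squeeze}, every one-sided minimizer with this slope and endpoint lies between them. Put
\begin{equation}\label{eq:u}
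M_n(x)=\Gamma^+_{n-1}(n,x),\qquad u_v(n,x)=x-M_n(x).
\end{equation}
The function $M_n$ is right-continuous, with left limits $M_n(x-)=\Gamma^-_{n-1}(n,x)$. It is strictly increasing by Lemma~\ref{lem:order}(a).

If $M_n$ is continuous at $x$, then $\Gamma^-(n,x)$ and $\Gamma^+(n,x)$ agree at two consecutive times and hence coincide. A monotone function has at most countably many discontinuities, so the first part of Theorem~\ref{thm:3} is proved. Moreover, in the setting of Lemma~\ref{lem:squeeze},
\begin{equation}\label{eq:conv}
\lim_{m\to-\infty}\beta^m_{n-1}=M_n(x)\quad\text{if $M_n$ is continuous at $x$.}
\end{equation}

\section{Basins of attraction}\label{sec:basin}
We now prove Theorem~\ref{thm:2} for the function $u_v$ defined in \eqref{eq:u}. In view of \eqref{eq:conv}, we only need to locate the starting points of optimal paths.

\begin{lemma}\label{lem:action}
Almost surely, as $N\to\infty$ and uniformly in $y\in\R$,
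\[
A^{-N,0}(y,0)\ge\E A_N+\frac{y^2}{2N}+o(N+|y|).
\]
For $y\in\Z$, this holds with equality.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Use \eqref{eq:shear} and Lemma~\ref{lem:conc} with $p=12$ and $\eps=1/4$, together with (A2). For $i\in\Z$, they give
\[
\Pp\Bigl\{\Bigl|A^{-N,0}(i,0)-\E A_N-\frac{i^2}{2N}\Bigr|+F^*_{-N}(i)>\eta(N+|i|)\Bigr\}\le\frac{C}{(N+|i|)^{3}}.
\]
This is summable over $N$ and $i$. By the Borel--Cantelli lemma, the claim holds for integer $y$, and $F^*_{-N}(i)=o(N+|i|)$ uniformly in $i$.

The function $A^{-N,0}(y,0)-F_{-N}(y)-y^2/2$ is a minimum of affine functions of $y$, so it is concave. Hence, for $y\in[i,i+1]$,
\[
A^{-N,0}(y,0)\ge A^{-N,0}(i,0)\wedge A^{-N,0}(i+1,0)-2F^*_{-N}(i)-\tfrac18 ,
\]
which gives the claim for real $y$.
\end{proof}

\begin{lemma}\label{lem:start}
Almost surely, for every $W\in\HH$ satisfying one of \eqref{eq:c0}--\eqref{eq:c-}, every $(n,x)$, and any optimal paths $\beta^m$ for $\Phi^{m,n}W(x)$, we have $\beta^m_m/m\to v$ as $m\to-\infty$.
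\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}(b), it suffices to treat integer $x$. The conditions on $W$ are translation invariant, so we may take $(n,x)=(0,0)$ and work on the event of Lemma~\ref{lem:action}.

Write $\beta^{-N}_{-N}=-s_NN$ and $z_N=\lfloor-vN\rfloor$. In all three cases $W(z_N)/N\to-v^2$. The starting point $-s_NN$ is at least as good as $z_N$. We apply Lemma~\ref{lem:action} to both points. The terms $\E A_N$ cancel, leaving
\begin{equation}\label{eq:compare}
\frac{W(-s_NN)}{N}+\frac{s_N^2}{2}\le-\frac{v^2}{2}+o(1+|s_N|).
\end{equation}
Since $W\in\HH$, the sequence $s_N$ is bounded. Let $s$ be a limit point.

Under \eqref{eq:c0}, inequality \eqref{eq:compare} gives $s^2/2\le0$, so $s=0$. Under \eqref{eq:c+}, choose $v'\in[0,v)$ such that $W(y)\ge-v'y-C$ for $y\ge0$. If $s\le0$, then \eqref{eq:compare} gives
\[
-v^2/2\ge s^2/2-v'|s|\ge-(v')^2/2,
\]
which is false. So $s>0$, and \eqref{eq:compare} gives $s^2/2-vs\le-v^2/2$, that is, $s=v$. The case \eqref{eq:c-} is symmetric.
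\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We have $\Psi^{m,n}W'(x)=x-\beta^m_{n-1}$ for an optimal path $\beta^m$. Apply Lemma~\ref{lem:start} and \eqref{eq:conv}.
\end{proof}

\section{Stationary solutions: construction and uniqueness}\label{sec:stat}
\begin{proof}[Proof of existence in Theorem~\ref{thm:1}]
Intersecting the full measure event of the last two sections with its time shifts, we may assume that it is $\theta^1$-invariant. On this event, $u_v(n,x)$ is the terminal velocity of the rightmost one-sided minimizer with slope $v$ ending at $(n,x)$. This description commutes with translations. Thus $u_{v,\omega}=u_v(0,\cdot)$ satisfies $u_{v,\theta^n\omega}=u_v(n,\cdot)$, and for each $x$ we have $u_{v,\omega}(x)=u_{v,\theta^{0,x}\omega}(0)$ almost surely.

By (A1), the process $u_v(0,\cdot)$ is stationary and ergodic. It is right-continuous, and at rational points it is a limit of functions of $(F_k)_{k<0}$, so it is measurable with respect to these kicks. By Lemma~\ref{lem:limit}, $u_v(0,0)=-\Gamma^v_{-1}$ is integrable with mean $v$. Birkhoff's theorem now shows that almost surely, for all $n$,
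\[
U_n(x):=\int_0^xu_v(n,y)\,dy\quad\text{belongs to }\HH(v,v).
\]

It remains to check that $u_v$ solves the equation. Take $W(y)=vy$, which satisfies one of \eqref{eq:c0}--\eqref{eq:c-}, and put $U^m_n=\Phi^{m,n}W-\Phi^{m,n}W(0)$. The functions $y-(U^m_n)'(y)$ are monotone. By Theorem~\ref{thm:2}, they converge to $M_n(y)$ outside a countable set as $m\to-\infty$. They are therefore locally bounded uniformly in $m$, and $U^m_n\to U_n$ locally uniformly.

Let $x$ be a continuity point of $M_{n+1}$, and let $\beta^m$ be optimal for $\Phi^{m,n+1}W(x)$. The point $\beta^m_n$ minimizes $U^m_n(y)+F_n(y)+(x-y)^2/2$. It converges to $M_{n+1}(x)$ by Lemma~\ref{lem:start} and \eqref{eq:conv}. Passing to the limit, we find that
\begin{equation}\label{eq:argmin}
M_{n+1}(x)\ \text{ minimizes }\ y\mapsto U_n(y)+F_n(y)+\tfrac12(x-y)^2 .
\end{equation}
By Lemma~\ref{lem:basic}, $\Psi^{n,n+1}u_v(n,\cdot)=u_v(n+1,\cdot)$ almost everywhere. Hence $u_v$ is skew-invariant.
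\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:1}]
It suffices to prove the last assertion of the theorem, since it implies uniqueness of the skew-invariant velocity and hence of its potential. We work on the event where the preceding results hold for all slopes in $v+\Q$.

Let $w$ be a global solution with potentials $W_n$, and let $w(0,\cdot)\in\HH'(v,v)$. For each $x$, define a path $\beta(x)$ backward from $\beta_0(x)=x$ by taking $\beta_{k-1}(x)$ to be the largest optimal starting point for $\Phi^{k-1,k}W_{k-1}(\beta_k(x))$. By the cocycle property, the restriction of $\beta(x)$ to $[m,0]$ is optimal for $\Phi^{m,0}W_m(x)$. So $\beta(x)$ is a one-sided minimizer, and it is nondecreasing in $x$ by Lemma~\ref{lem:order}(b). Also, $w(0,x)=x-\beta_{-1}(x)$.

Suppose that $\limsup_{m\to-\infty}\beta_m(x)/m>s>v$ for some $x$ and some $s\in v+\Q$. For every rational $q<x$, there are then infinitely many $m$ with
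\[
\beta_m(q)\le\beta_m(x)<\Gamma^s_m(0,q).
\]
By Lemma~\ref{lem:order}(a), $\beta_{-1}(q)\le\Gamma^s_{-1}(0,q)$, that is, $w(0,q)\ge u_s(0,q)$. By right continuity, $w(0,\cdot)\ge u_s(0,\cdot)$ on $(-\infty,x)$. This is impossible, since the averages of these functions at $-\infty$ are $v$ and $s$.

In the same way, using $q>x$ and averages at $+\infty$, we exclude $\liminf_{m\to-\infty}\beta_m(x)/m<v$. Thus every $\beta(x)$ has slope $v$. Therefore $\beta_{-1}(x)=M_0(x)$ outside a countable set, and $w(0,\cdot)=u_v(0,\cdot)$.
\end{proof}

\section{Summability of the distance between minimizers}\label{sec:sum}
It remains to prove \eqref{eq:sum}. We follow particles forward in time. The function $M_{k+1}$ is strictly increasing, and it tends to $\pm\infty$ at $\pm\infty$ because $U_{k+1}\in\HH(v,v)$. So for each $y$ there is a unique point $x=T_k(y)$ with
\[
M_{k+1}(x-)\le y\le M_{k+1}(x).
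\]
The map $T_k$ is nondecreasing and depends only on $(F_j)_{j\le k}$. Every one-sided minimizer $\gamma$ with slope $v$ satisfies $T_k(\gamma_k)=\gamma_{k+1}$.

The \emph{trajectory} of $(k,y)$ is the sequence of points $(k,y)$, $(k+1,T_ky)$, $(k+2,T_{k+1}T_ky),\dots$. \emph{Area} on $\Z\times\R$ is the product of counting measure and Lebesgue measure. Call a segment $\{n\}\times J$ \emph{heavy} if the set of points whose trajectories meet it has infinite area.

If two one-sided minimizers with slope $v$ pass through $\{n\}\times J$, then by monotonicity so does the trajectory of each point lying between them at an earlier time. The area between them is the sum in \eqref{eq:sum}. So the following lemma completes the proof of Theorem~\ref{thm:3}.

\begin{lemma}\label{lem:heavy}
Almost surely, no bounded segment is heavy.
\end{lemma}

\begin{proof}
Suppose not. By stationarity, $\{0\}\times[0,1)$ is heavy with positive probability. By Poincar\'e recurrence for $\theta^{0,1}$, there is an integer $L\ge2$ such that the event
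\[
E=\bigl\{\{0\}\times[0,1)\text{ and }\{0\}\times[L-1,L)\text{ are both heavy}\bigr\}
\]
has positive probability.

\smallskip
\emph{Step 1: the event $E'=E\cap\{T_0\text{ is constant on }[0,L]\}$ has positive probability.}
Take $a<0$ and $b>L$ from (A3), and put $H(y)=U_0(y)+y^2/2+F_0(y)$. Both $E$ and $U_0$ are determined by $(F_k)_{k<0}$, so they are independent of $F_0$. Choose $K$ such that
\[
\Pp\Bigl(E\cap\Bigl\{\max_{y\in[a,b]}|U_0(y)+y^2/2|\le K\Bigr\}\Bigr)>0.
\]
By (A3) and independence, with positive probability $E$ holds and
\[
\min_{[0,L]}H>H(a)\vee H(b).
\]
In that case no point of $[0,L]$ minimizes $H(y)-xy$, whatever $x$ is: the point $b$ is better if $x\ge0$, and $a$ is better if $x\le0$. By \eqref{eq:argmin}, $M_1(x)\notin[0,L]$ at every continuity point $x$ of $M_1$. If $T_0(0)<T_0(L)$, then a continuity point $x$ between these two values would have $M_1(x)\in[0,L]$. Hence $T_0$ is constant on $[0,L]$.

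\smallskip
\emph{Step 2: mass transport.}
Divide $\Z\times\R$ into \emph{cells} $\{n\}\times[iL,(i+1)L)$, and let $c_0=\{0\}\times[0,L)$. If $f(c,c')\ge0$ is a random function of pairs of cells that is covariant under the shifts $\theta^{n,iL}$, then
\begin{equation}\label{eq:MTP}
\E\sum_{c}f(c,c_0)=\E\sum_{c}f(c_0,c).
\end{equation}
Indeed, $\E f(c_0-z,c_0)=\E f(c_0,c_0+z)$ for each $z\in\Z\times L\Z$.

Call a cell at time $n$ \emph{marked} if it is heavy and $T_n$ is constant on it. The \emph{owner} of a point is the first marked cell on its trajectory, if there is one. Apply \eqref{eq:MTP} with $f(c,c')$ equal to the length of the part of $c$ owned by $c'$. The expected area owned by $c_0$ is then at most $L$. So almost surely every cell owns a finite area.

All points of a marked cell $c$ follow the same trajectory after their first step. If this trajectory meets a marked cell after $c$, call the first one the \emph{parent} of $c$, and call $c$ its \emph{child}. Each marked cell has at most one parent. Applying \eqref{eq:MTP} to the indicator that $c'$ is the parent of $c$, we get
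\begin{equation}\label{eq:children}
\E(\text{number of children of }c_0)\le\Pp\{c_0\text{ is marked}\}.
\end{equation}

Now let $S$ be a heavy segment contained in a marked cell $c$. Since $c$ owns a finite area, some trajectory through $S$ meets a marked cell before $c$. The last such cell is a child of $c$, and its trajectory enters $c$ through $S$. Taking $S=c$, we see that every marked cell has a child. On $E'$, the cell $c_0$ is marked and contains two disjoint heavy segments, so it has at least two children. The left side of \eqref{eq:children} is therefore at least $\Pp\{c_0\text{ is marked}\}+\Pp(E')$. This contradicts Step~1.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For a path ending at $x$, put $r=\max_k|\gamma_k-x|$. The kinetic action is at least $r^2/(2(n-m))$. The remaining terms are at least $-C(1+|x|+r)$. So the minimum is attained, optimal paths stay bounded as $x$ ranges over a bounded set, and $\Phi^{m,n}W(x)\ge-C'(1+|x|)$. The cocycle property follows by minimizing over the two parts of a path in turn.

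The function $x^2/2-\Phi^{m,n}W(x)$ is a maximum, over $\gamma_m,\dots,\gamma_{n-1}$, of affine functions of $x$ with slope $\gamma_{n-1}$. It is thus convex and locally Lipschitz, and each optimal $\gamma_{n-1}$ is a subgradient. Optimal paths for $x'\downarrow x$ accumulate at an optimal path for $x$, whose position at time $n-1$ equals the right derivative. The same argument applies when the starting point is fixed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Put $d=\gamma'-\gamma$, and replace the pair $\gamma,\gamma'$ by $\gamma\wedge\gamma'$, $\gamma\vee\gamma'$. In both cases, the new paths are competitors in the same two minimization problems as the old ones. The sum of the potential terms, including the $W$ terms in case (b), is unchanged. The total kinetic action drops by $|d_kd_{k+1}|$ at each step with $d_kd_{k+1}<0$, and is unchanged at the other steps. By optimality there is no step with $d_kd_{k+1}<0$, and $\gamma\wedge\gamma'$ is a minimizer.

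We have $d>0$ at one end of $[m,n]$, and hence $d\ge0$ at the adjacent time. So $\gamma\wedge\gamma'$ and $\gamma$ agree at two consecutive times. By \eqref{eq:EL} they coincide, that is, $d\ge0$.

If $d_k=0$ at an interior time, then \eqref{eq:EL} gives $d_{k-1}+d_{k+1}=0$, so $d_{k\pm1}=0$. Then $d\equiv0$, contrary to the assumption.
\end{proof}

\end{document}
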